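\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,fullpage}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\PP}{\mathfrak P}
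\newcommand{\RR}{\widetilde R}
\newcommand{\AAA}{\widetilde A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{F-signature function of modular quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the F-signature function of $\kk\llbracket x_1,\dots,x_d\rrbracket^G$ is a quasi-polynomial for every finite group $G\subseteq\GL(d,\kk)$. Caminata and De Stefani obtained this for groups of order prime to the characteristic that contain no pseudoreflections. We find closed formulas for the coefficients when $G$ has either one of these properties, and for all $G$ in characteristics $2$ and $3$. For finite group schemes the function is eventually a quasi-polynomial. For non-linear actions even this fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete local or positively graded domain of characteristic $p>0$ with perfect residue field. Its \emph{F-signature function} $FS(e)$, which goes back to Smith and Van den Bergh \cite{SVdB}, is the largest rank of a free summand of $R^{1/p^e}$. The growth of this function is understood. It vanishes for $e\geq1$ unless $R$ is F-pure. If $R$ is F-pure, it is asymptotic to $rp^{ne}$ for an integer $n\leq\dim R$ and a real number $r>0$, called the F-splitting ratio \cite{AE,Tucker,BST}. Its exact shape is known for few classes of rings.

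Throughout, $\kk$ is an algebraically closed field of characteristic $p$, $V=\kk^d$, and $S=\kk[V]$. We work with graded rings, since completing at the origin does not change $FS$. A finite group $G\subseteq\GL(V)$ is \emph{small} if it contains no pseudoreflection. For $G$ small and $p\nmid|G|$, Caminata and De Stefani \cite[Theorem A]{CD} proved that the F-signature function of $S^G$ is a quasi-polynomial in $p^e$, and they described its coefficients. They count the trivial summands of a representation of $G$ by means of its character.

Such a count is not available when $p$ divides $|G|$, and the rings behave worse. They need not be Cohen--Macaulay or F-pure \cite{Singh}, and Hashimoto and Singh \cite{HSi} showed that they need not have finite F-representation type. The same paper decomposes $(S^G)^{1/p^e}$ for monomial actions. For small actions, the part of order $p^{de}$ of this module was found by Hashimoto and Symonds \cite{HSy}, and for group schemes by Hashimoto and Kobayashi \cite{HK}. When $G$ is small and $p$ divides $|G|$, these results give $FS(e)=o(p^{de})$. For $p$-groups, a recent theorem of Chen \cite{Chen} shows that $FS(e)$ has order $p^{de}$ only if $S^G$ is a polynomial ring.

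Our main result removes both hypotheses from the theorem of Caminata and De Stefani. Let $o(G)$ denote the multiplicative order of $p$ modulo the prime-to-$p$ part of the exponent of $G$.

\begin{theoremx}[see Theorem \ref{main} and Corollary \ref{second}]\label{A}
Let $G\subseteq\GL(V)$ be any finite group, and let $R=S^G$. Either $FS(e)=0$ for all $e\geq1$, or
\[
FS(e)=\varphi_np^{ne}+\varphi_{n-1}p^{(n-1)e}+\cdots+\varphi_0\qquad\text{for all }e\geq0,
\]
where each $\varphi_c=\varphi_c(e)$ takes rational values and is periodic, of period dividing $o(G)$. In the second case:
\begin{enumerate}
\item $n=\dim V^Q$ for a $p$-subgroup $Q$ of $G$, and $\varphi_n$ is a positive constant;
\item the coefficient of $p^{(d-1)e}$ is zero.
\end{enumerate}
\end{theoremx}

In particular, the F-splitting ratio of $S^G$ is always rational. In a wide range of cases the description of the coefficients in \cite{CD} also survives, once $G$ is replaced by a suitable subquotient. For a linear group $\Gamma$, let $\Gamma_c$ be the set of its elements whose fixed space has dimension $c$.

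\begin{theoremx}[see Theorem \ref{coeff}]\label{B}
Suppose that $R=S^G$ is F-pure and that one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is small;
\item[(b)] $R$ is strongly F-regular, as happens if $p\nmid|G|$;
\item[(c)] $\gcd(|G|,p-1)\leq2$, as happens if $p\leq3$ or if $G$ is a $p$-group.
\end{enumerate}
Then $G$ has a subquotient $\Gamma$ of order prime to $p$, with a faithful $n$-dimensional representation, such that
\[
\varphi_c(e)=\frac1{|\Gamma|}\sum_{g\in\Gamma_c}\ \prod_{\lambda\neq1}\frac{1-\lambda^{p^e}}{1-\lambda}.
\]
Here $\lambda$ runs over the eigenvalues of $g$, counted with multiplicity and lifted to $\mathbb C$. In particular, $\varphi_c(e)=|\Gamma_c|/|\Gamma|$ when $o(G)$ divides $e$, and $\varphi_c$ vanishes identically exactly when $\Gamma_c=\emptyset$.
\end{theoremx}

Thus $FS(e)=p^{ne}$ for every $p$-group with F-pure invariants. If $G$ is small, then $Q$ is a Sylow $p$-subgroup and $\Gamma$ is the image of its normalizer in $\GL(V^Q)$. We do not know whether Theorem \ref{B} holds without any of (a)--(c).

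The proof of Theorem \ref{A} also applies to inseparable quotients.

\begin{theoremx}[see Theorem \ref{main}]\label{C}
Let $\mathcal G\subseteq\GL(V)$ be any finite subgroup scheme. For $e\gg0$, the F-signature function of $S^{\mathcal G}$ is a quasi-polynomial in $p^e$ with rational coefficients, of period dividing $o(\mathcal G(\kk))$.
\end{theoremx}

Here the restriction to large $e$ is necessary (Example \ref{ex-mu}). Linearity is necessary as well: a group of order $3$, acting freely in codimension one on a power series ring of characteristic $3$, can give $FS(e)=\frac{15}{19}243^e+\frac4{19}15^e$ (Example \ref{ex-nonlinear}).

The paper is organized as follows. Section \ref{background} collects the results we quote. In Section \ref{restriction} we restrict to the zero set of the splitting prime, following the idea of F-adjunction \cite{Schwede,BST}. Translations show that this set is the image of a linear subspace. As a result, $FS(e)$ is the dimension of the image of a subring of a polynomial ring $T$ in a quotient $T/J^{[p^e]}$. In Section \ref{quasi} we show that the graded Brauer character of this quotient determines that dimension, although the group that acts may be modular. The reason is that a larger algebra acts, and it is spanned over $T$ by the group and by operators of negative degree. Section \ref{coefficients} proves Theorem \ref{B}, and Section \ref{examples} contains the examples.

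\section{Background}\label{background}

\subsection{F-signature function}
We write $q=p^e$. A \emph{graded ring} is a finitely generated $\mathbb N$-graded domain $A$ with $A_0=\kk$. Its homogeneous maximal ideal is $\m_A$, and $A^q$ is its subring of $q$-th powers. Let $\cC_e(A)$ be the set of additive maps $\psi\colon A\to A$ with $\psi(a^qb)=a\psi(b)$, and put
\[
I_e(A)=\{a\in A:\psi(a)\in\m_A\text{ for all }\psi\in\cC_e(A)\}.
\]
Then $FS(e)=\dim_\kk A/I_e(A)$.

Suppose that $A$ is F-pure. The ideals $I_e(A)$ then decrease, and their intersection is a homogeneous prime $\PP(A)$, the \emph{splitting prime} \cite{AE}. It is the largest ideal inside $\m_A$ that is stable under every $\cC_e(A)$, and it is zero exactly when $A$ is strongly F-regular. By \cite[Section 4]{BST},
\begin{equation}\label{ratio}
\lim_{e\to\infty}FS(e)/q^{\dim A/\PP(A)}\quad\text{exists and is positive.}
\end{equation}

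We call $A$ \emph{quasi-Gorenstein} if $\omega_A\cong A$. Duality then gives $\phi\in\cC_1(A)$, unique up to a scalar, such that every element of $\cC_e(A)$ is $\phi^e(a\,\cdot)$ for a unique $a\in A$. We call $\phi$ a \emph{generator}. If $T$ is a polynomial ring with generator $\Phi$, and $J$ is an ideal of $T$, then $\Phi^e(tT)\subseteq J$ if and only if $t\in J^{[q]}$ \cite{Fedder}.

\subsection{Cartier modules}
A \emph{Cartier module} over a graded ring $B$ is a finitely generated $B$-module $M$ with an additive map $C\colon M\to M$ satisfying $C(b^px)=bC(x)$.

\begin{Theorem}[Gabber; Blickle--B\"ockle {\cite[Sections 2 and 4]{BB}}]\label{BB}
For a Cartier module $M$, the submodules $C^e(M)$ stabilize to a submodule $\underline M$. Moreover, $M$ has only finitely many submodules $M'$ with $C(M')=M'$.
\end{Theorem}

If $B$ is normal, the module $\omega_B$ of top differential forms on its smooth locus is a Cartier module under the Cartier operator. This operator commutes with all $\kk$-automorphisms of $B$. If $B$ is finite over a quasi-Gorenstein subring $A$ with generator $\phi$, duality identifies this Cartier module with
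\begin{equation}\label{dual}
\Hom_A(B,A),\qquad (C\alpha)(b)=\phi(\alpha(b^p)).
\end{equation}

\subsection{Inertia groups}\label{inertia}
Let $G\subseteq\GL(V)$ be finite and let $\p$ be a prime of $S$. Let $D$ be the stabilizer of $\p$, and $H\subseteq D$ the subgroup acting trivially on $S/\p$. Then $S^G\subseteq S^H$ is \'etale at $\p\cap S^H$, and the residue field extension there is Galois with group $D/H$ \cite[Chapter X]{Raynaud}.

\section{Restriction to a linear subspace}\label{restriction}

In this section and the next, $G\subseteq\GL(V)$ is a finite group, $q_1$ is a power of $p$, and $R$ is a normal, F-pure, graded subring of $S$ with
\begin{equation}\label{setup}
(S^G)^{q_1}\subseteq R\subseteq S^G.
\end{equation}
The case $q_1=1$ is $R=S^G$. The invariant ring of a finite subgroup scheme $\mathcal G$ is normal, and it satisfies \eqref{setup} with $G=\mathcal G(\kk)$. Indeed, $\mathcal G=\mathcal G^\circ\rtimes G$, and $\mathcal G^\circ$ acts trivially on $S^{q_1}$ for large $q_1$.

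We first pass to the canonical cover. Part (2) below is the transformation rule for cyclic covers; compare \cite{CR}.

\begin{Lemma}\label{cover}
There are a normal subgroup $G_1\subseteq G$ of index prime to $p$, containing all pseudoreflections of $G$, and a $G$-stable quasi-Gorenstein graded ring $\RR\supseteq R$ such that:
\begin{enumerate}
\item $(S^{G_1})^{q_1}\subseteq\RR\subseteq S^{G_1}$;
\item $I_e(R)=I_e(\RR)\cap R$ for all $e$; in particular, $\RR$ is F-pure;
\item there is an $\RR^{q_1}$-linear map $\pi_p\colon\RR\to\RR$ which, followed by averaging over $G/G_1$, gives a retraction of $\RR$ onto $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identify $\omega_R$ with a homogeneous divisorial ideal $\fa\subseteq R$, and let $f\in S$ be a greatest common divisor of its elements. Comparing valuations gives $\fa^{(i)}=R\cap f^iS$ for $i\geq0$. The group $G$ acts on $f$ by a character. Let $G_1$ be its kernel and $m'$ its order, which is prime to $p$. If $g\in G$ fixes a hyperplane pointwise, choose $a\in\fa$ such that $a/f$ does not vanish on that hyperplane. Then $g$ fixes the semi-invariant $a/f$, so $g\in G_1$.

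We have $S\cap\Frac R=R$ and $f^{m'q_1}\in R\subseteq S^G$. Hence the least $m>0$ with $f^m\in\Frac R$ is $m'p^s$, with $p^s\mid q_1$. The polynomial $X^m-f^m$ is irreducible over $\Frac R$, since a monic factor of degree $j$ has constant term in $\kk^*f^j$. So the sum
\[
\RR=\bigoplus_{i=0}^{m-1}f^{-i}\fa^{(i)}\subseteq S^{G_1}
\]
is direct, and it is a $\mathbb Z/m$-graded ring. The projection $\pi$ to the summand $i=0$ generates the $\RR$-module $\Hom_R(\RR,R)$. The projection to the summand $i\equiv1$ generates $\Hom_R(\RR,f^{-1}\fa)\cong\omega_{\RR}$. Thus $\RR$ is quasi-Gorenstein.

(1) The ring $S^{G_1}$ is spanned by elements $x$ with $f^ix\in S^G$ for some $i\geq0$. For these, $(f^ix)^{q_1}\in\fa^{(iq_1)}$, so $x^{q_1}\in\RR$.

(2) The $R$-linear maps $\RR^{1/q}\to R$ are the composites of $\pi$ with the $\RR$-linear maps $\RR^{1/q}\to\RR$. Every $R$-linear map $R^{1/q}\to R$ extends to $\RR^{1/q}$, because $R$ is a summand of $\RR$. Since $\pi$ preserves constant terms, (2) follows.

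(3) Take the projection to the summands with $p^s\mid i$.
\end{proof}

\begin{Notation}\label{notation}
Let $\phi$ be a generator for $\RR$. Put $\PP=\PP(\RR)$, $\AAA=\RR/\PP$ and $\kappa=\Frac\AAA$, and let $A$ be the image of $R$ in $\AAA$. The map $\phi$ induces surjections of $\AAA$ and of $\kappa$, still denoted by $\phi$. The map $\pi_p$ preserves $I_e(\RR)$ for $q\geq q_1$, so it also acts on $\AAA$.

Fix a prime $\p$ of $S$ over $\PP$, with zero set $U\subseteq V$ of dimension $n$. Let $H\subseteq G_1$ be the pointwise stabilizer of $U$. Let $T$ be the image of $S^H$ in $\kk[U]=S/\p$, and let $K=\Frac T$. Let $N_1\trianglelefteq N$ be the groups of automorphisms of $U$ induced by the stabilizers of $U$ in $G_1$ and in $G$.
\end{Notation}

The group $G$ preserves $\PP$, and $G_1$ is transitive on the primes over $\PP$. So the stabilizer of $U$ in $G$ maps onto $G/G_1$. Therefore $p\nmid[N:N_1]$, and averaging over $G/G_1$ induces averaging over $N/N_1$ on $\AAA$.

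\begin{Proposition}\label{center}
With this notation, the following hold.
\begin{enumerate}
\item $U=V^H=V^Q$ for every Sylow $p$-subgroup $Q$ of $H$.
\item $T$ is a graded polynomial ring. It contains the $|Q|$-th power of every element of $\kk[U]$, and it is stable under $N$ and under the translations of $U$.
\item There are a homogeneous $\AAA$-linear surjection $\tau\colon T\to\AAA$ and a generator $\Phi$ for $T$ such that $\tau\Phi=\phi\tau$. Moreover, $g\tau g^{-1}\in\kk^*\tau$ for all $g\in N$.
\item $(T^{N_1})^{q_1}\subseteq\AAA\subseteq T^{N_1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $H'$ be either $H$ or $Q$. Put $B=S^{H'}$ and $\q=\p\cap B$. Note that $\p$ is the only prime of $S$ over $\q$, and the only one over $\p\cap S^H$. Let $\omega=\Hom_{\RR}(B,\RR)$ be the Cartier module \eqref{dual}.

\emph{Step 1: a rank one subquotient of $\omega$.} Let $\mathcal O$ be the local factor at $\q$ of the Artinian ring $B\otimes_{\RR}\kappa$. Base change and restriction give a $B$-linear map
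\[
\res\colon\omega\longrightarrow\Hom_\kappa(\mathcal O,\kappa).
\]
It commutes with $C$, which is defined on the target by the formula in \eqref{dual}.

This map is nonzero. To see it, complete the rings $\RR\subseteq S^{G_1}\subseteq S^H\subseteq B$ at the primes under $\p$. The first inclusion splits because $\RR$ is F-pure and $S^{G_1}\subseteq\RR^{1/q_1}$. The second splits because it is finite \'etale. The third splits by averaging over $H/H'$. The composite retraction reduces to a nonzero functional on $\mathcal O$. Since $\Hom$ commutes with completion, $\res\neq0$.

For $\beta\in\Hom_\kappa(\mathcal O,\kappa)$ and $b\in B$ we have $C^e(b\beta)(1)=\phi^e(\beta(b))$. As $\phi^e$ kills no nonzero $\AAA$-submodule of $\kappa$,
\begin{equation}\label{nonnil}
C^e(B\beta)\neq0\quad\text{for all $e$ and all }\beta\neq0.
\end{equation}
Hence $\Omega=\res(\underline\omega)$ is nonzero. For large $e$, every functional $C^e\beta$ kills the maximal ideal of $\mathcal O$. So $\Omega$ lies in the $\kappa$-dual of the residue field of $\mathcal O$. It is therefore a torsion-free $B/\q$-module of rank one.

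\emph{Step 2: translations.} The translations by vectors of $V^{H'}$ commute with $H'$. So they act on $B$ and on the Cartier module $\omega\cong\omega_B$, and they preserve $\underline\omega$. Let $Z$ be the kernel of $\underline\omega\to\Omega$. By \eqref{nonnil},
\[
Z=\{\alpha\in\underline\omega:C^e(B\alpha)\subseteq\underline Z\text{ for some }e\}.
\]
By Theorem \ref{BB}, a subgroup $\Sigma\subseteq V^{H'}$ of finite index preserves $\underline Z$, and hence $Z$. Thus $\Sigma$ acts on $\Omega$, compatibly with $C$, and preserves its annihilator $\q$. It therefore preserves $U$. A subgroup of finite index is Zariski dense in $V^{H'}$, and $U\subseteq V^{H'}$. This forces $U=V^{H'}$ and proves (1).

From now on take $H'=H$, so that $B/\q=T$. This ring is stable under $N$ and under translations. For $x\in S$, the polynomial $\prod_{h\in H}(X-hx)$ restricts to $(X-x|_U)^{|H|}$. Since $p\nmid\binom{|H|}{|Q|}$, we get $(x|_U)^{|Q|}\in T$.

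All orbits of $\Sigma$ on closed points of $\Spec T$ are dense, so a proper closed $\Sigma$-stable subset is empty. We use this three times. First, the singular locus of $T$ is empty, which proves (2). Second, $\Omega$ is locally free. Hence $\Omega=T\tau$ for some $\tau\in\Hom_\kappa(K,\kappa)$, unique up to $\kk^*$. Third, write $C(t\tau)=\Phi(t)\tau$, with $0\neq\Phi\in\cC_1(T)$. The locus where $\Phi$ fails to generate is empty, so $\Phi$ is a generator. Evaluating $C(t\tau)=\Phi(t)\tau$ at $1$ gives $\phi\tau=\tau\Phi$.

\emph{Step 3: the image of $\tau$.} Choose $0\neq a\in\AAA$ with $a\tau(T)\subseteq\AAA$. For large $e$ we have $\Phi^e(aT)=T$, so
\[
\tau(T)=\tau\Phi^e(aT)=\phi^e(a\tau(T))\subseteq\AAA.
\]
The scalar matrices and the stabilizer of $U$ in $G$ act on $\RR$ and on $B$. They preserve $\q$ and change $\phi$ only by scalars, so they preserve $\Omega$. Hence $\tau$ is homogeneous and semi-invariant under $N$. Now $\tau(T)$ is a nonzero homogeneous $\phi$-stable ideal of $\AAA$. By the maximality of $\PP$ it is the unit ideal. This proves (3).

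By \S\ref{inertia}, $K^{N_1}$ is the residue field of $S^{G_1}$ at the prime under $\p$. So $(K^{N_1})^{q_1}\subseteq\kappa$. If $\tau(t_0)=1$ and $x\in T\cap\kappa$, then $x=\tau(t_0x)\in\AAA$. This proves (4).
\end{proof}

Fix a homogeneous $t_0\in T$ with $\tau(t_0)=1$, and set
\[
J=\{x\in T:\tau(xT)\subseteq\m_{\AAA}\}.
\]
This is an $N$-stable homogeneous ideal. It has finite colength, since it contains $\m_{\AAA}T$.

\begin{Corollary}\label{contract}
For all $e\geq0$ we have
\[
J^{[q]}=\{x\in T:\phi^e\tau(xT)\subseteq\m_{\AAA}\}\qquad\text{and}\qquad FS(e)=\dim_\kk A/(A\cap J^{[q]}).
\]
\end{Corollary}

\begin{proof}
We have $\phi^e\tau(xT)=\tau(\Phi^e(xT))$, and $\Phi^e(xT)$ is an ideal. So this set lies in $\m_{\AAA}$ exactly when $\Phi^e(xT)\subseteq J$, that is, when $x\in J^{[q]}$. For $x\in\AAA$ we have $\tau(xT)=x\AAA$. Hence $\AAA\cap J^{[q]}=I_e(\RR)/\PP$, and we conclude by Lemma \ref{cover}(2).
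\end{proof}

\section{F-signature function of arbitrary linear quotients}\label{quasi}

\subsection{Modules with poles along hyperplanes}
The proof of the next lemma approximates a module by simpler ones away from the origin. This method is familiar from the regularity bounds of Gruson, Lazarsfeld and Peskine \cite{GLP} and of Derksen and Sidman \cite{DS}.

\begin{Lemma}\label{poles}
Let $U$ be a vector space of dimension $n$, and let $P=\kk[U]$ have the standard grading. Let $\mathcal H$ be a finite set of linear hyperplanes $L=\{\ell_L=0\}$, and let $F=P^{\oplus r}$. Let $\Lambda$ be a finitely generated reflexive graded $P$-module with
\[
F\subseteq\Lambda\subseteq F[\ell_L^{-1}:L\in\mathcal H].
\]
Assume that, for each $L\in\mathcal H$, the localization of $\Lambda$ at the prime $(\ell_L)$ is stable under translation by the vectors of $L$. Then $\Lambda=F+P\Lambda_{<0}$.
\end{Lemma}

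\begin{proof}
Write $H^i$ for local cohomology at $\m_P$. We prove the statement by induction on $n$, together with the claim that $H^i(\Lambda)_j=0$ for all $i$ and all $j>-n$. Both are clear for $n=0$.

Suppose first that all hyperplanes of $\mathcal H$ contain a line $X$. By reflexivity, $\Lambda$ is the intersection of $F[\ell_L^{-1}:L\in\mathcal H]$ with the modules $\Lambda_{(\ell_L)}$. So it is stable under translation by $X$. Write $P=P'[y]$ with $P'=\kk[U/X]$, and regard elements of $\Lambda$ as polynomials in $y$. Since $\kk$ is infinite, the leading coefficient of such a polynomial is a linear combination of its translates. By induction on the degree, all its coefficients lie in $\Lambda$. Thus $\Lambda=\Lambda'[y]$, and by faithful flatness $\Lambda'$ satisfies the hypotheses on $U/X$. Both assertions follow, as $H^i(\Lambda)=H^{i-1}_{\m_{P'}}(\Lambda')\otimes y^{-1}\kk[y^{-1}]$.

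In general, let $\mathcal H_1,\dots,\mathcal H_m$ be the sets $\{L\in\mathcal H:v\in L\}$, as $v$ runs over $U\smallsetminus\{0\}$. Put
\[
\Lambda^i=\Lambda\cap F[\ell_L^{-1}:L\in\mathcal H_i],\qquad D_s=\bigoplus_{i_0<\dots<i_s}\Lambda^{i_0}\cap\dots\cap\Lambda^{i_s}.
\]
Each summand of $D_s$ is reflexive. In codimension one it agrees with $\Lambda$ along the hyperplanes of $\mathcal H_{i_0}\cap\dots\cap\mathcal H_{i_s}$, and with $F$ elsewhere. So both assertions hold for it, by the case already treated.

Alternating sums of inclusions define a finite complex
\[
\cdots\longrightarrow D_1\longrightarrow D_0\longrightarrow\Lambda\longrightarrow0.
\]
After localizing at a point $v\neq0$, some $\Lambda^i$ equals $\Lambda$, and inserting the index $i$ is a contracting homotopy. Hence the homology has finite length. Let $Z_s$ and $B_s$ be the kernel and the image of the differential on $D_s$. For $j>-n$ and $i\geq1$ we get
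\[
H^i(B_s)_j\hookrightarrow H^{i+1}(Z_s)_j\cong H^{i+1}(B_{s+1})_j.
\]
Iterating, we find $H^i(B_0)_j=0$ in this range.

Now $\Lambda/B_0$ has finite length and $H^0(\Lambda)=0$. For $i\geq1$, the module $H^i(\Lambda)$ is a quotient of $H^i(B_0)$, which proves the claim. Moreover, $\Lambda/B_0$ embeds in $H^1(B_0)$, so it lives in degrees at most $-n<0$. Therefore $\Lambda=B_0+\Lambda_{<0}$, while $B_0=\sum_i\Lambda^i\subseteq F+P\Lambda_{<0}$.
\end{proof}

We return to Notation \ref{notation}. For a subgroup $N'\subseteq N$ and a character $\zeta\colon N'\to\kk^*$, let
\[
E(N',\zeta)=\Big\{\sum_{g\in N'}c_gg\ :\ c_g\in K,\text{ and both }\sum c_gg\text{ and }\sum\zeta(g)c_gg\text{ preserve }T\Big\}.
\]
This is a graded algebra of operators on $T$. Since $N$ acts faithfully on $T$, Galois theory gives $E(N',1)=\End_{T^{N'}}(T)$.

\begin{Proposition}\label{triangular}
As a left $T$-module, $E(N',\zeta)$ is generated by $N'$ and by elements of negative degree.
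\end{Proposition}

\begin{proof}
The ring $P=\kk[U]$ is finite and free over $T$. So it suffices to check the hypotheses of Lemma \ref{poles} for $\Lambda=P\otimes_TE(N',\zeta)$ and $F=\bigoplus_gPg$, where $\mathcal H$ consists of the fixed hyperplanes of the pseudoreflections in $N'$. These hypotheses are preserved by intersections and by rescaling the coordinates by constants. We may therefore assume $\zeta=1$.

Let $\mathcal B\subseteq\prod_{g\in N'}P$ be the $P$-span of the vectors $(g(t))_g$, for $t\in T$. It is a subalgebra, of full rank by the independence of automorphisms. By flat base change, $\Lambda$ is its dual lattice. In particular $\Lambda$ is finitely generated and reflexive.

Let $\mathfrak r$ be a prime of $P$ of height one, and let $I\subseteq N'$ be the pointwise stabilizer of its zero set. The projections $\mathcal B_{\mathfrak r}\to P_{\mathfrak r}$ indexed by $g$ and $g'$ have comaximal kernels unless $g(t)\equiv g'(t)$ modulo $\mathfrak r$ for all $t\in T$. As $P$ is purely inseparable over $T$, this congruence means $g'\in Ig$. By the Chinese remainder theorem, $\mathcal B_{\mathfrak r}$ is a product indexed by the cosets $Ig$. Each factor is the $P_{\mathfrak r}$-span of the vectors $(h(t))_{h\in I}$, for $t\in T$.

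If $I=1$, it follows that $\Lambda_{\mathfrak r}=F_{\mathfrak r}$. Otherwise $\mathfrak r$ defines a hyperplane $L\in\mathcal H$. The translations by $L$ commute with $I$ and preserve $T$ and $P_{\mathfrak r}$. Hence they preserve $\mathcal B_{\mathfrak r}$ and its dual $\Lambda_{\mathfrak r}$.
\end{proof}

\subsection{Graded Brauer characters}
Fix an embedding of the group of roots of unity of $\kk$ in $\mathbb C^*$. For a graded $\kk N$-module $M$ and $g\in N$ of order prime to $p$, put $\chi_M(g,z)=\sum_j\chi_{M_j}(g)z^j$, where $\chi_{M_j}$ is the Brauer character. The next proof begins with the usual lowest weight argument.

\begin{Proposition}\label{characters}
Let $E$ be a graded algebra of operators on $T$ such that
\begin{equation}\label{span}
E=\sum_{g\in N}Tg+TE_{<0},
\end{equation}
and suppose that $E$ preserves $J^{[q]}$ for all $e\geq0$. Let $\nu$ be an integer-valued function on finite-dimensional graded $E$-modules, additive on exact sequences and invariant under shifts. Then $\nu(T/J^{[q]})$ is given, for all $e\geq0$, by a quasi-polynomial in $q$ with rational coefficients and period dividing $o(G)$.
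\end{Proposition}

\begin{proof}
Let $L$ be a simple finite-dimensional graded $E$-module, shifted so that its lowest degree is $0$. Then $L_0$ is a simple $E_0$-module. Since $E_{<0}L_0=0$, equation \eqref{span} shows that $E_0$ acts on $L_0$ through $\kk N$. So $L_0$ is a simple $\kk N$-module.

This $\kk N$-module determines $L$. Indeed, let $L'$ be another such module, and let $D\subseteq L_0\oplus L'_0$ be the graph of a $\kk N$-isomorphism. By \eqref{span}, $(ED)_0=D$. So $ED$ is a proper submodule of $L\oplus L'$ that surjects onto both factors, and $L\cong L'$.

Thus there are finitely many such modules $L^1,\dots,L^m$. Brauer characters of distinct simple modules are linearly independent, so the matrix $(\chi_{L^i}(g,z))_{i,g}$ has rank $m$ at $z=0$. It therefore has a right inverse $(b_{g,i}(z))$ over $\mathbb C(z)$. For a finite-dimensional graded $E$-module $M$, let the Laurent polynomial $\mu_i(z)$ record the shifts of $L^i$ in a composition series. Then $\chi_M=\sum_i\mu_i\chi_{L^i}$, so $\mu_i=\sum_gb_{g,i}\chi_M(g,z)$. Setting $b_g=\sum_i\nu(L^i)b_{g,i}$, we obtain
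\begin{equation}\label{nu}
\nu(M)=\lim_{z\to1}\sum_gb_g(z)\chi_M(g,z),
\end{equation}
where the rational functions $b_g$ do not depend on $M$.

Fix $g$ of order prime to $p$. Choose variables of $T$ that are homogeneous eigenvectors of $g$, with degrees $d_i$ and lifted eigenvalues $\lambda_i$. Filter $T/J$ by the powers of $\m_T$. Since Frobenius is flat, $T/J^{[q]}$ then has a filtration whose factors are the Frobenius twists of the factors of $T/J$, tensored with $T/\m_T^{[q]}$. Hence
\[
\chi_{T/J^{[q]}}(g,z)=\chi_{T/J}(g^q,z^q)\prod_{i=1}^n\frac{1-\lambda_i^qz^{qd_i}}{1-\lambda_iz^{d_i}}.
\]

Let $e$ run over one class modulo $o(G)$, so that $g^q$ and the $\lambda_i^q$ stay constant. For $M=T/J^{[q]}$, the sum in \eqref{nu} becomes $\sum_ga_g(z)h_g(z^q)$, with fixed rational functions $a_g$ and fixed polynomials $h_g$. Put $z=\exp(x)$ and expand at $x=0$, say $a_g=\sum_ja_{g,j}x^j$ and $h_g=\sum_{j\geq0}h_{g,j}x^j$. The limit is the constant term
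\[
\sum_g\sum_{j\geq0}a_{g,-j}h_{g,j}q^j.
\]
This is a polynomial in $q$, since each $a_g$ has a pole of finite order. It takes integer values at infinitely many integers, so its coefficients are rational.
\end{proof}

\subsection{The quasi-polynomial}

\begin{Theorem}\label{main}
Let $R$ be a normal F-pure graded ring satisfying \eqref{setup}. For all $e$ with $p^e\geq q_1^2$, the function $FS(e)$ is given by a quasi-polynomial in $p^e$ with rational coefficients and period dividing $o(G)$. Its degree is $n=\dim V^Q$ for a $p$-subgroup $Q\subseteq G$, and its leading coefficient is a positive constant.
\end{Theorem}

\begin{proof}
\emph{Step 1: the algebra.} Let $\cT_e$ be the set of maps $x\mapsto\tau\Phi^e(tx)=\phi^e\tau(tx)$, for $t\in T$. Put
\[
E'=\{\psi\in\End_{T^{N_1}}(T):\cT_0\circ\psi\subseteq\cT_0\},\qquad E=\sum_{g\in N}E'g.
\]
The group $N$ normalizes the algebra $E'$, so $E$ is an algebra. By Corollary \ref{contract}, it preserves every $J^{[q]}$. We claim that $E'=E(N_1,\zeta)$ for some $\zeta$. By Proposition \ref{triangular}, this implies that $E$ is graded and satisfies \eqref{span}.

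For $g\in N_1$ we have $\tau g=\xi(g)\tau$, where $\xi$ is a character. Let $\psi=\sum_{g\in N_1}c_gg$ with $c_g\in K$. Then
\[
\tau(t\psi(x))=\tau(\psi^\xi(t)x),\qquad\text{where }\psi^\xi(t)=\sum_g\xi(g)g^{-1}(c_gt).
\]
The pairing $\tau(tx)$ on $K$ is nondegenerate. So $\cT_0\circ\psi\subseteq\cT_0$ if and only if $\psi^\xi$ preserves $T$.

The $T$-module $\Hom_{T^{N_1}}(T,T^{N_1})$ is reflexive of rank one, hence free. Its generator is semi-invariant, say with character $\xi'$. The same computation shows that $\psi^{\xi'}$ preserves $T$ if and only if composition with $\psi$ preserves this module. As $T$ is reflexive over $T^{N_1}$, this holds if and only if $\psi$ preserves $T$. With $\zeta=\xi/\xi'$ we have $\psi^\xi=(\sum_g\zeta(g)c_gg)^{\xi'}$, and the claim follows.

\emph{Step 2: the case $R=S^G$.} Let $\epsilon_0(x)=\tau(t_0x)$, a projection of $T$ onto $\AAA$. Let $\rho$ be the average of a set of coset representatives of $N_1$ in $N$. If $q_1=1$, then $\AAA=T^{N_1}$ and $A=T^N$. The identity
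\[
\tau(t\epsilon_0(x))=\tau(\tau(t)t_0x)
\]
shows that $\epsilon_0\in E'$. So $\epsilon=\rho\epsilon_0$ is an idempotent of $E$ with image $A$. By Corollary \ref{contract}, $FS(e)=\dim_\kk\epsilon(T/J^{[q]})$. Now apply Proposition \ref{characters} to $\nu(M)=\dim_\kk\epsilon M$.

\emph{Step 3: the general case.} Write $q_0=p^{e_0}=q_1^2$ and $\epsilon_1=\pi_p\epsilon_0$. By Lemma \ref{cover}(3), $\epsilon=\rho\epsilon_1$ is a projection of $T$ onto $A$. By Proposition \ref{center}(4), $\epsilon_1$ is linear over $(T^{N_1})^{q_0}$.

For $a\in\RR$, the map $\phi^{e_0}(a\pi_p(\cdot))$ lies in $\cC_{e_0}(\RR)$, so it equals $\phi^{e_0}(b\,\cdot)$ for some $b\in\RR$. Taking for $a$ a lift of $\tau(t)$, we get $\phi^{e_0}\tau(t\epsilon_1(x))=\phi^{e_0}\tau(bt_0x)$. Thus
\begin{equation}\label{adj}
\cT_{e_0}\circ\epsilon_1\subseteq\cT_{e_0}.
\end{equation}

Choose a basis $u_1,\dots,u_r$ of $T$ over $T^{q_0}$, and elements $u_i^*\in T$ with $\Phi^{e_0}(u_i^*u_j)=\delta_{ij}$. The semilinear bijection
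\[
T^{\oplus r}\longrightarrow T,\qquad(x_j)\longmapsto\sum_ju_jx_j^{q_0},
\]
carries $(J^{[q]})^{\oplus r}$ onto $J^{[q_0q]}$. It turns an operator $\psi$ on $T$ into the matrix of operators
\[
\psi_{ij}(x)=\Phi^{e_0}\big(u_i^*\psi(u_jx^{q_0})\big).
\]
For $\psi=g\in N$, the entries lie in $Tg$. For $\psi=\epsilon_1$ they are $T^{N_1}$-linear. Given $t\in T$, equation \eqref{adj} provides $t'\in T$ with
\[
\tau(t\psi_{ij}(x))=\tau\Phi^{e_0}\big(t^{q_0}u_i^*\epsilon_1(u_jx^{q_0})\big)=\tau\Phi^{e_0}(t'u_jx^{q_0})=\tau\big(\Phi^{e_0}(t'u_j)x\big).
\]
So these entries lie in $E'$. Hence $\epsilon$ becomes an idempotent matrix $\tilde\epsilon$ over $E$, and
\[
FS(e+e_0)=\dim_\kk\tilde\epsilon\,(T/J^{[q]})^{\oplus r}\qquad\text{for all }e\geq0.
\]
Apply Proposition \ref{characters} to $\nu(M)=\dim_\kk\tilde\epsilon M^{\oplus r}$.

Finally, $R/\PP(R)=A$ by Lemma \ref{cover}(2), and $\dim A=\dim U=\dim V^Q$. The assertions on the leading term follow from \eqref{ratio}.
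\end{proof}

Since $FS(e)=0$ for $e\geq1$ when $R$ is not F-pure, this proves Theorem \ref{C}, and Theorem \ref{A} apart from (2).

\section{The coefficients}\label{coefficients}

In this section $R=S^G$ is F-pure. We keep Notation \ref{notation}, so that $\AAA=T^{N_1}$ and $A=T^N$.

\begin{Theorem}\label{coeff}
Assume one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem \ref{B}. Then $N$ has a normal subgroup $W$ such that $T^W$ is a polynomial ring, $\Gamma=N/W$ has order prime to $p$, and
\[
FS(e)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\prod_{i=1}^n\big(1+\lambda_{g,i}+\dots+\lambda_{g,i}^{q-1}\big)\qquad\text{for all }e\geq0.
\]
Here the $\lambda_{g,i}$ are the lifted eigenvalues of $g$ on the faithful representation $\m_{T^W}/\m_{T^W}^2$. In case \textup{(a)} one can take $W=1$. In case \textup{(b)} one has $T=S$ and $N=G$, and one can take for $W$ the subgroup generated by all pseudoreflections.
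\end{Theorem}

\begin{proof}
For $N'\subseteq N$, let $\theta_{N'}\in T$ generate the Dedekind different of $T$ over $T^{N'}$. Thus $\tau_{N'}=\Tr_{N'}(\theta_{N'}^{-1}\,\cdot)$ generates $\Hom_{T^{N'}}(T,T^{N'})$. The different depends only on the inertia groups in codimension one. So it does not change if $N'$ is replaced by the subgroup generated by its pseudoreflections on $U$. Write $\tau=\Tr_{N_1}(\vartheta^{-1}\,\cdot)$, with $\vartheta\in K$ homogeneous.

\emph{Step 1.} We find a subgroup $W\subseteq N_1$, normal in $N$ and generated by pseudoreflections, such that $\vartheta\in\kk^*\theta_W$. We use the notation of the proof of Proposition \ref{center}, with $B=S^H$.

(a) The extension $\RR\subseteq B$ is unramified in codimension one, so the trace generates $\omega$. The extension is \'etale at $\q$, so $\res$ sends the trace to $\Tr_{N_1}$. Hence $\vartheta^{-1}\in T$. Since $\tau(t_0)=1$, the product $\vartheta^{-1}t_0$ has degree zero. So $\vartheta$ is constant, and we take $W=1$.

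(b) Here $\PP\cap R=0$, so $\PP=0$, $H=1$ and $T=S$. The Cartier operator on $\omega_S$ is surjective, so $\Omega=\omega$. Thus $\tau$ generates $\Hom_{\RR}(S,\RR)$, and $\vartheta\in\kk^*\theta_{G_1}$. Take for $W$ the subgroup generated by the pseudoreflections of $G$, all of which lie in $G_1$.

(c) Choose a generator $dy$ of $\omega_T$ under which $\Phi$ becomes the Cartier operator, and put $\eta=\vartheta\,dy$. Then $\tau$ becomes the map $\alpha\mapsto\Tr_{N_1}(\alpha/\eta)$ from $\omega_T$ to $\AAA$. The form $\eta$ is semi-invariant under $N$, say $g\eta=\gamma(g)\eta$. For $g\in N_1$ we get $\tau g=\gamma(g)\tau$ on $\omega_T$. Both $\tau$ and $\tau g$ intertwine the Cartier operator with $\phi$, so $\gamma(g)^p=\gamma(g)$. By (c), $\gamma(N_1)\subseteq\{\pm1\}$.

Let $N_2=N_1\cap\ker\gamma$ and $X_i=\Spec T^{N_i}$. Then $\eta$ is a rational top form on $X_2$. The map $X_2\to X_1$ is either the identity or a double cover with $p$ odd. Its ramification divisor $D$ is therefore reduced. We have $\tau=\tau_{N_1}(w\,\cdot)$ with $w=\theta_{N_1}/\vartheta\in T$. By the ramification formula, $\dv(w)$ is the pullback of the $N_1$-invariant divisor
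\[
Y=D-\dv_{X_2}(\eta).
\]
So $Y\geq0$. Moreover, $Y$ cannot dominate the pullback of a prime divisor of $X_1$, since the image of $\tau$ would then lie in the corresponding prime ideal. Hence $0\leq Y\leq D$.

At a general point of a component of $D$, the involution changes the sign of one local coordinate and fixes the others. Since it changes the sign of $\eta$, the order of $\eta$ along that component is even. Therefore $Y=D$ and $\dv_{X_2}(\eta)=0$. Pulling back to $T$ gives $\vartheta\in\kk^*\theta_{N_2}$. Take for $W$ the subgroup generated by the pseudoreflections of $N_2$.

\emph{Step 2.} After rescaling $\theta_W$, we have $\tau=\Tr_{N_1/W}\circ\tau_W$. The element $\tau_W(t_0)$ has degree zero, and $[N_1:W]\,\tau_W(t_0)=1$. So $p\nmid|\Gamma|$, and there is a $T^W$-linear projection $\epsilon_W$ of $T$ onto $T^W$.

We show that $T$ is free over $T^W$. This is an implication of the kind conjectured by Broer \cite{Broer} and proved for $p$-groups by Chen \cite{Chen}. Given Proposition \ref{triangular}, it follows by Serre's argument \cite{Serre}. The algebra $E(W,1)$ acts on $M=\Tor_1^{T^W}(\kk,T)$, and $\epsilon_WM=0$. Suppose that $x\in M$ is a nonzero element of lowest degree. Operators of negative degree kill $x$. If $g\in W$ is a pseudoreflection, then $(g-1)T$ lies in a homogeneous prime of height one, say $aT$. So $a^{-1}(g-1)$ is an operator of negative degree, and $gx=x$. By Proposition \ref{triangular}, every $\psi\in E(W,1)$ then satisfies $\psi x=\psi(1)x$. In particular $x=\epsilon_Wx=0$, a contradiction. Thus $T$ is free over $T^W$, and $T^W$ is a polynomial ring.

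\emph{Step 3.} Put $\mathfrak n=\m_{T^W}$. The map $\Tr_{N_1/W}$ multiplies constant terms by a unit. Hence $J=\{x:\tau_W(xT)\subseteq\mathfrak n\}$, which equals $\mathfrak nT$ by freeness. It follows that $J^{[q]}\cap T^W=\mathfrak n^{[q]}$. By Corollary \ref{contract} and the exactness of $\Gamma$-invariants,
\[
FS(e)=\dim_\kk\big(T^W/\mathfrak n^{[q]}\big)^\Gamma.
\]
The group $\Gamma$ acts faithfully on $T^W$, and linearly on a suitable set of variables. Averaging its character on the monomial basis, as in \cite{CD}, gives the formula.
\end{proof}

Theorem \ref{B} follows by collecting the terms with $g\in\Gamma_c$.

\begin{Corollary}\label{second}
For every finite $G\subseteq\GL(V)$, the coefficient of $p^{(d-1)e}$ in the F-signature function of $S^G$ is zero.
\end{Corollary}

\begin{proof}
We may assume that $R$ is F-pure. The prime $\PP(R)$ cannot have height one, because $R$ is normal and a discrete valuation ring is strongly F-regular. So either $n\leq d-2$, and there is nothing to prove, or we are in case (b). In that case $R\subseteq S^W$ is unramified in codimension one, so $\Gamma_{d-1}=\emptyset$.
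\end{proof}

\begin{Corollary}\label{small}
Suppose that $G$ is small and $S^G$ is F-pure. Let $Q$ be a Sylow $p$-subgroup of $G$. Then $n=\dim V^Q$, and $\Gamma$ is the image of $N_G(Q)$ in $\GL(V^Q)$. If $o(G)$ divides $e$, then
\[
FS(e)=\frac1{|N_G(Q)|}\sum_{g\in N_G(Q)}q^{\dim(V^Q)^g}.
\]
\end{Corollary}

\begin{proof}
Start with a Sylow $p$-subgroup $Q$ of $H$, so that $U=V^Q$. Any $p$-subgroup of $N_G(Q)$ lies in $G_1$ and stabilizes $U$. It acts trivially on $U$, because $p\nmid|N|$ by Theorem \ref{coeff}. So it lies in $H$. Hence $Q$ is a Sylow subgroup of its normalizer, and therefore of $G$. By the Frattini argument, the stabilizer of $U$ is $HN_G(Q)$. This identifies $\Gamma=N$. Finally, $U\to\Spec T$ is an equivariant homeomorphism, so it preserves the dimensions of fixed loci.
\end{proof}

\section{Examples}\label{examples}

In the first two examples we use Fedder's description of $I_e$ \cite{Fedder}: for a hypersurface $\kk\llbracket X_1,\dots,X_m\rrbracket/(F)$, the number $FS(e)$ is the colength of $(X_1^q,\dots,X_m^q):F^{q-1}$.

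\begin{Example}[a modular reflection group]\label{ex-reflection}
Let $p=3$ and $S=\kk[x_1,x_2,x_3,y]$. Let $G$ be generated by the permutations of the $x_i$, the transvection sending each $x_i$ to $x_i+y$, and the reflection $y\mapsto-y$. It has order $36$. Write
\[
f(X)=\prod_i(X-x_i)-(X^3-y^2X)=aX^2+bX+c.
\]
The symmetric polynomials form the ring $\kk[a,b,c,y]$, and the transvection acts by $f(X)\mapsto f(X-y)$. The elements
\[
a,\qquad t=y^2,\qquad u=b^2-ac,\qquad v=b^3-ta^2b,\qquad w=f(0)f(y)f(-y)+t^2au
\]
are invariant and satisfy $F=0$, where
\[
F=v^2-u^3-ta^2u^2-a^3w.
\]
This hypersurface is normal, being smooth outside $a=u=v=0$. The ring $\kk[a,b,c,y]$ is finite over it, of degree at most $6$. So the hypersurface is $S^G$.

We have $F^2\equiv t(auv)^2$ modulo $(a,u,v)^{[3]}$. By induction on $e$,
\begin{equation}\label{fedder}
F^{q-1}\equiv t^{(q-1)/2}(auv)^{q-1}\pmod{(a,u,v)^{[q]}}.
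\end{equation}
Therefore
\[
FS(e)=\tfrac12p^{2e}+\tfrac12p^e.
\]
Here $d=4$, $n=2$, and $\Gamma$ is generated by a reflection. So the coefficient that follows the leading one need not vanish when $n<d$.
\end{Example}

\begin{Example}[a non-linear action]\label{ex-nonlinear}
Let $p=3$ and $a=z_1^2+\dots+z_5^2$. Let $\sigma$ act on $\kk\llbracket b,c,z_1,\dots,z_5\rrbracket$ by fixing the $z_i$ and sending
\[
b\mapsto b+2a,\qquad c\mapsto c+b+a.
\]
It has order $3$, and its fixed locus $a=b=0$ has codimension two. The argument of Example \ref{ex-reflection}, with $y=t=1$, shows that the ring of invariants is
\[
\kk\llbracket u,v,w,z_1,\dots,z_5\rrbracket/(v^2-u^3-a^2u^2-a^3w).
\]
By \eqref{fedder}, its F-signature function is $q$ times that of the quadric $a=0$. Han and Monsky \cite{HM} computed the Hilbert--Kunz function of this quadric to be $HK(e)=\frac{23}{19}81^e-\frac4{19}5^e$. Its F-signature function is $2q^4-HK(e)$, by \cite{HL}. For the ring of invariants we obtain
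\[
FS(e)=\tfrac{15}{19}\,243^e+\tfrac4{19}\,15^e,
\]
which is not a quasi-polynomial in $3^e$, even for large $e$.
\end{Example}

\begin{Example}[an infinitesimal group scheme]\label{ex-mu}
Let $\mu_{p^s}$ act on $\kk^2$ by scalars, so that $R$ is the $p^s$-th Veronese subring of $S$. The projection $S\to R$ generates $\Hom_R(S,R)$, so the proof of Lemma \ref{cover}(2) gives $I_e(R)=\m_S^{[q]}\cap R$. Counting monomials, we find $FS(e)=1$ for $e<s$, and $FS(e)=p^{2e-s}$ for $e\geq s$. Thus the threshold for $e$ in Theorem \ref{C} can be arbitrarily large.
\end{Example}

\end{document}
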